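# Diffuse Interface Models for Alloy Solidification: Convergence and Exact Order of the Antitrapping Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative simulations of alloy solidification commonly use Karma's phase-field model. In this model the solute diffusivity vanishes in the solid, and a non-variational antitrapping current is added to cancel the errors of first order in the interface width $\varepsilon$. Its justification has so far rested on formal asymptotics.

We prove that the model converges to the one-sided Stefan problem with Gibbs–Thomson law, in every dimension $d\ge2$ and with or without kinetic undercooling. The result holds for well-prepared data, as long as the limiting front is smooth and advancing. We also determine the error up to a remainder $\varepsilon^2|\log\varepsilon|^C$. The terms which the current was designed to remove are indeed absent. There is, however, a further term, caused by a layer of thickness $\varepsilon|\log\varepsilon|$ behind the front in which the solute is not yet frozen.

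Consequently the model is in general not second-order accurate. Its error has exact order $\varepsilon|\log\varepsilon|$ whenever the interface concentration varies along normal trajectories. For isothermal growth without kinetic undercooling this is the case for every curved front.

## 1. Introduction

Solidification fronts in alloys develop complicated shapes, and many simulations therefore replace the front by a layer of width $\varepsilon$. Computable widths exceed physical ones by orders of magnitude, so the order of the error in $\varepsilon$ is of practical importance.

For equal diffusivities in both phases, Karma and Rappel [14] showed formally that the first-order error can be removed by recalibrating a relaxation time. For unequal diffusivities Almgren [3] found three more first-order effects: a jump of the chemical potential, surface diffusion and interface stretching. Karma [13] cancelled all three, for zero diffusivity in the solid, by means of an *antitrapping current*. The resulting model was developed further in [8] and has become a standard tool (cf. [16]).

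Let $\omega$ be the liquid fraction and $U$ the supersaturation. In units where the liquid diffusivity and the capillary length equal one, the model reads

$$\alpha\partial_t\omega-\Delta\omega+\varepsilon^{-2}f(\omega)=\varepsilon^{-1}g(\omega)(U+\theta),\tag{1.1}$$

$$\partial_t\big(m(\omega)U+\omega\big)=\operatorname{div}J,\qquad J=\omega\nabla U+\varepsilon\,c(U)\,\partial_t\omega\,\nu,\qquad\nu=\frac{\nabla\omega}{|\nabla\omega|},\tag{1.2}$$

where

$$f=\omega(1-\omega)(1-2\omega),\quad g=5\omega^2(1-\omega)^2,\quad m=k+(1-k)\omega,\quad c=1+(1-k)U.$$

Here $0<k\le1$ is the partition coefficient, $\theta$ is a given temperature, and $\alpha=\beta+\tau\varepsilon$ with constants $\beta,\tau\ge0$. In the notation of [8, 13] one has $\omega=(1-\phi)/2$ and $\varepsilon=W/\sqrt2$, and the usual calibration is $\tau=47/60$. The intended limit is

$$\partial_tU=\Delta U\ \text{ in the liquid},\qquad\beta V+\kappa+U+\theta=0,\quad\partial_nU+c(U)V=0\ \text{ on the front},\tag{1.3}$$

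with normal velocity $V$ and mean curvature $\kappa$. The case of most interest in applications is $\beta=0$.

Rigorous results are available for non-degenerate diffusion without the current. Caginalp and Chen [5] justified the sharp interface limits of the classical phase-field system, and Chen, Caginalp and Eck [6] proved second-order convergence for a model with equal diffusivities. The second-order analysis for alloys in [11], the analysis of (1.1)–(1.2) in [8, 13], and recent work on one-sided mobilities [10] are formal.

We know of no convergence proof for (1.1)–(1.2), with or without a rate. The system is not a gradient flow, its diffusivity is exponentially small in the solid, and its flux contains both $\partial_t\omega$ and a discontinuous function of $\nabla\omega$.

We show that, up to $O(\varepsilon^2|\log\varepsilon|^C)$, the model follows (1.3) with the interface conditions replaced by

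$$\begin{aligned}\beta V+\kappa+U+\theta&=\varepsilon\Big(\tfrac{47}{60}c(U)-\tau\Big)V,\\ \partial_nU+c(U)V&=k\varepsilon\Big(\log\frac1{\varepsilon kV}-\gamma_E\Big)\dot U .\end{aligned}\tag{1.4}$$

Here $\gamma_E$ is Euler's constant, and the dot is the time derivative along normal trajectories. The first correction is the kinetic one of [13, 14]. The second appears to be new.

Its origin is simple. Diffusion keeps the solid in equilibrium with the front until $\omega$ has dropped to order $\varepsilon$, which happens at depth $\varepsilon|\log\varepsilon|$. When the interface concentration changes, this whole layer has to be supplied with solute. Logarithmic corrections are known formally for the model *without* the current [8, Appendix A], where they appear in the kinetics.

As in [1, 5, 7], we combine approximate solutions of high order with a stability estimate. Section 2 fixes the setting. In Section 3 we construct the approximate solutions by an iteration that treats the interface and the freezing layer together. Section 4 contains the stability analysis, the convergence result (Theorem 4.2) and the rates (Theorem 4.3 and Corollary 4.4). Auxiliary estimates are proved in the appendix.

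## 2. Model Problem: Growth of a Dilute Alloy

### 2.1. The Model with Sharp Interface

Let $\Omega$ be a flat torus of dimension $d\ge2$, and let $\theta$ be smooth on $\Omega\times[0,T]$. For an evolving closed hypersurface $\Gamma$ separating solid from liquid, let $r$ be the signed distance, positive in the liquid. We put $n=\nabla r$, $V=-\partial_tr$ and $\kappa=\Delta r|_\Gamma$. Throughout we assume:

- **(A1)** $(\Gamma^0,U_0^+)$ is a smooth solution of (1.3) on $[0,T]$.
- **(A2)** $V>0$ and $c(U_0^+)>0$ on $\Gamma^0$.
- **(A3)** Either $\beta>0$, or $c(U_0^+)\le10\tau$ on $\Gamma^0$.

For $\beta=0$ and $\tau=47/60$, condition (A3) reads $c\le47/6$. The physical values of $c$ are of order one.

We fix a smooth extension of $U_0^+$ to $\Omega\times[0,T]$, and a smooth function $c_*>0$ that equals $c(U_0^+)$ on $\Gamma^0$. Since $V>0$, the projection of the space-time surface $\Gamma^0$ to $\Omega$ is an embedding. We can thus fix a smooth *time-independent* function $U_0^-$ that equals $U_0^+$ on $\Gamma^0$. It is the profile frozen into the solid. We write $U_0$ for the function equal to $U_0^+$ in the liquid and to $U_0^-$ in the solid.

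### 2.2. The Linearized Problem

For a pair $\pi=(h,u)\in C^\infty(\Gamma^0)\times C^\infty(\Omega\times[0,T])$ with $h$ small, let $\Gamma^h$ be the normal graph of $h$ over $\Gamma^0$, and let $U^+=U_0^++u$. Define

$$\mathcal F_0(\pi)=\big(\beta V+\kappa+U^++\theta,\ \partial_nU^++c(U^+)V\big)\big|_{\Gamma^h},$$

pulled back to $\Gamma^0$. Then $\mathcal F_0(0)=0$, and the derivative at zero has the form

$$\mathcal L(h,u)=\big(\beta\dot h-\Delta_\Gamma h+b_1h+u,\ \ \partial_nu+c_*\dot h+(1-k)Vu+b_2h+b_3\cdot\nabla_\Gamma h\big)$$

with smooth coefficients $b_i$. Problems of this type are well studied (cf. [9]). We need the following version.

**Lemma 2.1.** *There is a linear map $\mathcal S$, continuous in the $C^\infty$ topologies, such that for smooth $(g_1,g_2)$ the pair $(h,u)=\mathcal S(g_1,g_2)$ satisfies $\mathcal L(h,u)=(g_1,g_2)$ and $\partial_tu=\Delta u$ in the liquid region of $\Gamma^0$.*

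*Proof.* Extend the geometry and the coefficients to slightly earlier times. Extend the data by Seeley's operator [17] so that they vanish near the new initial time, and prescribe zero initial values there. All compatibility conditions then hold. Within this proof, time is counted from the new initial time.

For $\beta>0$ the first condition is a parabolic equation for $h$. Hence $u|_\Gamma\mapsto(h,\nabla_\Gamma h,\dot h)$ is a bounded Volterra operator in parabolic Hölder spaces. The Neumann problem gains one derivative [15], so successive approximation gives a smooth solution. It remains to find bounds that are uniform as $\beta\downarrow0$.

We allow additional $L^2$ sources and fluxes in the weak form of the heat equation, and a term $\operatorname{div}_\Gamma g_3$ in the first condition. Let $\mathcal E$ be the sum of the $L^2$ norms of these sources and fluxes and of $\dot g_1,g_2,\dot g_3$. Put

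$$\mathcal N(t)=\sup_{s\le t}\big(\|u(s)\|_{L^2}^2+\|h(s)\|_{H^1}^2\big)+\int_0^t\|\nabla u\|_{L^2}^2 .$$

Test the heat equation with $u/c_*$ and the first condition with $\dot h$. The terms $\int_\Gamma u\dot h$ cancel. Integrating the terms with $g_1,g_3,b_1$ by parts in time, we obtain (A.1) with $H(t)=\|h(t)\|_{L^2}^2$.

Next, fix $t$. Transport $h(t)$ backwards along normal trajectories, extend it constantly along normals, and cut it off at distance $\delta$. Testing the heat equation with this function and integrating by parts in time gives

$$\|h(t)\|_{L^2}^2\le\|h(t)\|_{H^1}\Big(C\sqrt\delta\,\|u(t)\|_{L^2}+C_\delta\int_0^t\mathcal D^{1/2}\Big),\tag{2.1}$$

where $\int_0^t\mathcal D\le C(\mathcal N(t)+\mathcal E^2)$. Lemma A.1 yields $\mathcal N\le C\mathcal E^2$.

Now pull the problem back to a fixed domain by a flow extending the normal flow, and apply this estimate to time and tangential derivatives. The commutators are sources of the type just allowed. They are controlled by Gronwall's lemma and induction on the order. Normal derivatives are recovered from the heat equation. We may thus let $\beta\downarrow0$. Finally, we extend $u$ across $\Gamma^0$ by Seeley's operator. ∎

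### 2.3. The Model with Diffuse Interface

A *weak solution* of (1.1)–(1.2) consists of

- $\omega$ with $0<\omega<1$ and $\omega\in W^{2,1}_p$ for all $p<\infty$,
- $U\in C(\Omega\times[0,T])\cap L^2(0,T;H^1)$,
- a measurable field $\nu$ with $|\nu|\le1$ and $\nu=\nabla\omega/|\nabla\omega|$ wherever $\nabla\omega\ne0$,

such that the equations hold in the sense of distributions. In the *truncated system*, $U$ is cut off at a fixed level on the right of (1.1) and in $c(U)$.

**Lemma 2.2.** *For smooth initial data with $0<\omega(0)<1$, the truncated system has a weak solution on $[0,T]$.*

*Proof.* Replace $\nu$ by $\nu_\delta=\nabla\omega/(|\nabla\omega|+\delta)$, and insert a given continuous function $\tilde U$ into the truncated terms. Then (1.1) has a unique solution with $0<\omega<1$. It is bounded in $W^{2,1}_p$ and bounded away from zero, uniformly in $\tilde U$ and $\delta$.

Equation (1.2) is now linear and uniformly parabolic in $m(\omega)U$, with bounded coefficients and with source and flux in every $L^p$. By [15, Chapter III], $U$ is uniformly bounded in $L^2(0,T;H^1)$ and in a Hölder space. Schauder's theorem gives a fixed point.

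Along a sequence $\delta\to0$, $U$ converges uniformly. Hence $\omega$ converges strongly in $W^{2,1}_p$, and $\nu_\delta$ converges weakly-$*$ to an admissible field. This suffices to pass to the limit. ∎

## 3. Construction of Approximate Solutions

We write

$$\ell=|\log\varepsilon|,\qquad Z=\ell^2,\qquad\sigma(z)=(1+e^{-z})^{-1},$$

so that $\sigma'=\sigma(1-\sigma)$, $\sigma''=f(\sigma)$, and $e^{-Z}$ is smaller than every power of $\varepsilon$. We always take $\varepsilon$ sufficiently small.

From now on $r,n,V$ refer to $\Gamma=\Gamma^h$. We use coordinates $(z,y,t)$ with $z=r/\varepsilon$ and $y\in\Gamma(t)$, and call $\{|z|\le Z\}$ *the layer*. The function $V$ is constant along normals. The operators

$$D=\partial_t+V\partial_r,\qquad\nabla_\top=\nabla-n\partial_r,\qquad\Delta_\top=\operatorname{div}\nabla_\top$$

differentiate only with respect to $(y,t)$. They agree with the dot, $\nabla_\Gamma$ and $\Delta_\Gamma$ up to coefficients of size $O(|r|)$.

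A family of functions is $\tilde O(\varepsilon^j)$ if each derivative is bounded by $C\varepsilon^j\ell^C$, with $C$ depending on the order of the derivative. For functions on the layer we use the coordinates $(z,y,t)$ and allow *at most one* derivative in $z$. The pair $\pi$ may depend on a further parameter $s$, with derivatives $\tilde O(1)$. This parameter is then treated like $y$ and $t$.

### 3.1. The Layer Problem

Following Glasner [12], we write $\omega=\sigma(\psi/\varepsilon)$. We take $\psi=r+\varepsilon^2P$ and $\nu=\nabla\psi/|\nabla\psi|$, and we put $a=U^+|_\Gamma$. Residuals are always left-hand side minus right-hand side.

**Lemma 3.1 (Layer solution).** *Let $N\ge2$ and $\pi=\tilde O(\varepsilon)$. There are functions $P,U,Y$ on the layer, and a pair $\mathcal F_\varepsilon(\pi)=(\mathcal F^1,\mathcal F^2)$ of functions of $(y,t)$, with the following properties.*

*(i) The residual of (1.1) is $\varepsilon^{-1}\omega(1-\omega)\big(-\mathcal F^1+\tilde O(\varepsilon^N)\big)$, and that of (1.2) is $\tilde O(\varepsilon^N)$. At $z=Z$ we have $U=U^+$ and $\partial_r(U^+-U)=\mathcal F^2$.*

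*(ii) We have $P|_{z=0}=0$, the functions $P,P_z,P_{zz},Y$ are $\tilde O(1)$, and*

$$U=a+\tilde O(\varepsilon),\qquad\partial_rU=Y-c(a)V\sigma+\tilde O(\varepsilon),\qquad\sigma Y=\tilde O(\varepsilon),\tag{3.1}$$

$$|(\sigma Y)_z|\le C\varepsilon,\qquad|Y|\le C\min\{1,(\varepsilon/\sigma)^{3/4}\}.\tag{3.2}$$

*(iii) $\mathcal F_\varepsilon(\pi)=\mathcal F_0(\pi)+\tilde O(\varepsilon)$.*

*Proof.* The unknowns are $A=P_z$ and $Y$. Given these, let $P=\int_0^zA$ and $B=V+(1-\omega)\partial_t\psi\,\nu\cdot n$. Define $U$ by the linear equation

$$\partial_rU=\frac\sigma\omega Y-c(U)B,\qquad U=U^+\ \text{ at }z=Z.\tag{3.3}$$

This means $J\cdot n+V\omega c(U)=\sigma Y$. Let $J_\top$ be the tangential part of $J$. Since $mU+\omega=kU+\omega c(U)$, the residual of (1.2) equals

$$D(mU+\omega)-\partial_r(kVU+\sigma Y)-(\sigma Y-V\omega c)\Delta r-\operatorname{div}J_\top.\tag{3.4}$$

With $\lambda=\varepsilon kV$, the two residuals are therefore

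$$\varepsilon^{-1}\omega(1-\omega)\Big(R_1-\frac{(\sigma'^2A)_z}{\sigma'^2}\Big)\qquad\text{and}\qquad R_2-\frac{(\sigma Y)_z+\lambda Y}\varepsilon,$$

where

$$\begin{aligned}R_1={}&\alpha\partial_t\psi-(1+\varepsilon A)\Delta r-\varepsilon^2\Delta_\top P+4(\omega-\sigma)A\\&-(1-2\omega)\big(\varepsilon A^2+\varepsilon^3|\nabla_\top P|^2\big)-5\omega(1-\omega)(U+\theta),\\ R_2={}&D(mU+\omega)+kVcB+kV(1-\sigma/\omega)Y-(\sigma Y-V\omega c)\Delta r-\operatorname{div}J_\top,\end{aligned}$$

and $\partial_t\psi=-V(1+\varepsilon A)+\varepsilon^2DP$.

Let $\langle\cdot\rangle$ be the mean over $[-Z,Z]$ with weight $\sigma'^2$. For given $R_1,R_2$ we define $(A,Y)$ by

$$A=\frac1{\sigma'^2}\int_{-Z}^z\sigma'^2\big(R_1-\langle R_1\rangle\big),\qquad(\sigma Y)_z+\lambda Y=\varepsilon R_2,\quad Y_z(-Z)=0.\tag{3.5}$$

Say that $(A,Y)$ has *order* $j$ if $A,Y=\tilde O(\varepsilon^j)$ and $\sigma Y=\tilde O(\varepsilon^{j+1})$. We claim that data of size $\tilde O(\varepsilon^j)$ in (3.5) produce a pair of order $j$.

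For $A$, and also for $A_z$, this follows from the exponential decay of $\sigma'$; for $z>0$ one integrates from $Z$ instead of $-Z$. For $Y$ we apply the comparison principle to

$$\sigma Y_z+(\sigma'+\lambda)Y=\varepsilon R_2,\qquad\sigma Y_{zz}+(2\sigma'+\lambda)Y_z=\varepsilon\partial_zR_2-\sigma''Y.$$

Since $V>0$ and $|\sigma''|\le\sigma'$, it gives

$$|Y|\le\frac{\sup|R_2|}{kV},\qquad|Y_z|\le\frac{\sup|\partial_zR_2|}{kV}+\sup|Y|.$$

A tangential derivative $\partial Y$ solves the same problem with datum $\partial R_2-k(\partial V)Y$. Integrating $(\sigma Y)_z=\varepsilon R_2-\lambda Y$ completes the proof of the claim.

For a pair of order $0$ we have $\omega/\sigma=1+\tilde O(\varepsilon)$ and $B=V\sigma+\tilde O(\varepsilon)$. This gives (3.1) and, with coefficients evaluated on $\Gamma$,

$$R_1=-\beta V-\kappa-5\sigma'(a+\theta)+\tilde O(\varepsilon),\qquad R_2=k\dot a+\sigma b+\tilde O(\varepsilon),\tag{3.6}$$

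$$b=(1-k)\dot a+kV^2c(a)+\kappa Vc(a)-\Delta_\Gamma a.$$

If two pairs of order $0$ differ by a pair of order $j$, then the corresponding $R_1,R_2$ differ by $\tilde O(\varepsilon^{j+1})$. Indeed, $A$ and $P$ always enter with a factor $\tilde O(\varepsilon)$. The function $Y$ enters only through $\sigma Y$, through $(1-\sigma/\omega)Y$, and through $U$, where (3.3) is integrated over a length $2\varepsilon Z$.

Start from $(0,0)$ and iterate (3.5) $N$ times. The last two right-hand sides differ by $\tilde O(\varepsilon^N)$. This proves (i), with $\mathcal F^1=-\langle R_1\rangle$ and with $\mathcal F^2$ defined by the formula in (i). Since $\int_{\mathbb R}\sigma'^2=1/6$ and $\int_{\mathbb R}\sigma'^3=1/30$, assertion (iii) follows from (3.6) and (3.1).

Finally, $R_2=O(1)$ by (3.6), so $Y=O(1)$ and $(\sigma Y)_z=O(\varepsilon)$. On $z\le0$ the function $\bar Y=(\varepsilon/\sigma)^{3/4}$ satisfies

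$$(\sigma\bar Y)_z+\lambda\bar Y\ge\varepsilon\big(\tfrac18(\sigma/\varepsilon)^{1/4}+kV(\varepsilon/\sigma)^{3/4}\big)\ge\varepsilon/C,$$

and comparison gives $|Y|\le C\bar Y$. On $z\ge0$ we have $Y=\tilde O(\varepsilon)$. This proves (3.2). ∎

### 3.2. The Effective Interface Conditions

**Lemma 3.2 (First-order terms).** *With $a=U_0^+|_{\Gamma^0}$ and $c=c(a)$,*

$$\mathcal F_\varepsilon(0)=-\varepsilon\Big(\big(\tfrac{47}{60}c-\tau\big)V,\ \ k\dot a\,\big(\ell-\log(kV)-\gamma_E\big)\Big)+\tilde O(\varepsilon^2).$$

*Proof.* Integrate (3.1) from $z=Z$, and use $\partial_nU_0^+=-cV$ and $\int_z^Z\sigma^{-1}\le2Z/\sigma(z)$. This gives

$$U=a-\varepsilon cV\log(1+e^z)+\sigma^{-1}\tilde O(\varepsilon^2).$$

The leading part of $R_1$ is even in $z$. Hence, up to $\tilde O(\varepsilon)$, $A$ is odd and $P$ is even. Expanding $R_1$ one order further yields

$$R_1=-\beta V-\kappa-5\sigma'(a+\theta)-\varepsilon\tau V+5\varepsilon cV\sigma'\log(1+e^z)+\varepsilon R_{\rm odd}+\tilde O(\varepsilon^2).$$

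Here $R_{\rm odd}$ is a combination of the leading parts of $A$, $z$, $z\sigma'$, $\sigma'PA$, $\sigma''P$ and $(1-2\sigma)A^2$, all of which are odd. The first component now follows from (1.3) and

$$30\int_{\mathbb R}\sigma'^3\log(1+e^z)\,dz=-30\int_0^1s^2(1-s)^2\log s\,ds=\frac{47}{60}.$$

For the second component we solve (3.5) for $\sigma Y$, using $1/\sigma=1+e^{-z}$ and (3.6):

$$(\sigma Y)(Z)=\varepsilon\int_{-Z}^Z\exp(-\lambda e^{-z})\,(k\dot a+\sigma b)\,dz+\tilde O(\varepsilon^2).$$

The substitution $s=\lambda e^{-z}$ and the inequality $\sigma e^{-z}\le1$ give, respectively,

$$\int_{-Z}^Z\exp(-\lambda e^{-z})\,dz=Z-\log\lambda-\gamma_E+\tilde O(\varepsilon),\qquad\int_{-Z}^Z\sigma\exp(-\lambda e^{-z})\,dz=Z+\tilde O(\varepsilon).$$

The remainders keep their size under powers of $\lambda\partial_\lambda$, and hence under tangential differentiation.

On the other hand, $\partial_rU_0^++c(U_0^+)V$ vanishes on $\Gamma^0$. By the heat equation, its normal derivative there is

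$$\dot a+(V+\kappa)cV-\Delta_\Gamma a-(1-k)cV^2=k\dot a+b.$$

By (3.3), $\mathcal F^2=\varepsilon Z(k\dot a+b)-(\sigma Y)(Z)+\tilde O(\varepsilon^2)$. The terms containing $Z$ cancel, and the assertion follows. ∎

Accordingly we define two correctors, both independent of $\varepsilon$:

$$\begin{aligned}(h_1,u_1)&=\mathcal S\big(0,\ k\dot U_0\big),\\ (h_2,u_2)&=\mathcal S\big((\tfrac{47}{60}c_*-\tau)V,\ -k\dot U_0(\log(kV)+\gamma_E)\big).\end{aligned}\tag{3.7}$$

### 3.3. Matching with the Bulk

Let $\bar z=\min\{\operatorname{dist}(x,\Gamma(t))/\varepsilon,\,Z\}$.

**Proposition 3.3 (Approximate solution).** *For every $K\ge2$ there are a pair*

$$(h,u)=\varepsilon\ell\,(h_1,u_1)+\varepsilon\,(h_2,u_2)+\tilde O(\varepsilon^2)\tag{3.8}$$

*and smooth functions $\omega_a\in(0,1)$ and $U_a$ with the following properties.*

*(i) On $|z|\le Z-2$ they are given by Lemma 3.1 with $N=K+4$, and $\mathcal F_\varepsilon(h,u)=\tilde O(\varepsilon^N)$. Outside the layer $\omega_a=\sigma(\pm Z)$, and on the liquid side $U_a=U_0^++u$ there.*

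*(ii) Let $J_a$ be the flux formed with $\nu_a=\nabla\psi/|\nabla\psi|$. For every fixed $\gamma<1$ the residuals satisfy $|\mathrm{res}_1|\le C\varepsilon^Ke^{-\gamma\bar z}$ and $|\mathrm{res}_2|\le\varepsilon^K$.*

*(iii) We have $\|U_a\|_{C^2}+\|\log\omega_a\|_{C^2}\le\varepsilon^{-3}$ and*

$$|J_a|+|\nabla J_a|\le\varepsilon^{-3}\omega_a,\qquad|\partial_tU_a|\le\varepsilon^{-4}\omega_a+C\varepsilon^K.$$

*(iv) $|U_a-U_0|\le C\varepsilon\ell$ on $\Omega\times[0,T]$.*

*Proof.* Let $\pi_0=0$ and $\pi_{j+1}=\pi_j-\mathcal S\mathcal F_\varepsilon(\pi_j)$. We show by induction that $\mathcal F_\varepsilon(\pi_j)=\tilde O(\varepsilon^{j+1})$. Apply Lemma 3.1(iii) to the family

$$\pi_j+s\,\varepsilon^{-j-1}(\pi_{j+1}-\pi_j),\qquad0\le s\le\varepsilon^{j+1}.$$

It shows that $\mathcal F_\varepsilon-\mathcal F_0$ changes by $\tilde O(\varepsilon^{j+2})$ between $\pi_j$ and $\pi_{j+1}$. By Taylor's formula, $\mathcal F_0$ changes by $-\mathcal F_\varepsilon(\pi_j)+\tilde O(\varepsilon^{j+2})$. This completes the induction. We take $(h,u)=\pi_N$, and Lemma 3.2 gives (3.8).

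We next compare the layer solution $U$ with bulk solutions near $z=\pm Z$. In these two comparisons $\tilde O$ counts tangential derivatives only.

The strip $Z-2\le z\le Z$ lies in the liquid region of $\Gamma^0$, because $h=O(\varepsilon\ell)$. There $W=U-U^+$ satisfies

$$\partial_r^2W=DW-(V+\Delta r)\partial_rW-\Delta_\top W+\tilde O(\varepsilon^N),$$

and its Cauchy data at $z=Z$ are $\tilde O(\varepsilon^N)$. Each integration in $r$ gains a factor $\varepsilon$. Repeated integration gives $W,\partial_rW=\tilde O(\varepsilon^N)$.

The projection of $\{z=-Z\}$ to $\Omega$ is an $\tilde O(\varepsilon)$ perturbation of the embedding from Section 2.1. Hence there is a time-independent $U^-=U_0^-+\tilde O(\varepsilon)$ that equals $U$ on $\{z=-Z\}$. We obtain it by extending $(U-U_0^-)|_{z=-Z}$ in $t$ with Seeley's operator, which also preserves supremum bounds. On $-Z\le z\le-Z+2$, equation (1.2) gives $\partial_tU=\tilde O(\varepsilon^N)$. Thus $W=U-U^-$ satisfies $V\partial_rW=DW+\tilde O(\varepsilon^N)$, and again $W,\partial_rW=\tilde O(\varepsilon^N)$.

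Using cut-off functions in $z$, pass from $U$ to $U^\pm$ on $Z-2\le|z|\le Z-1$. Then pass from $z+\varepsilon P$ to $\pm Z$ in the argument of $\sigma$ on $Z-1\le|z|\le Z$. The additional residuals are $O(\varepsilon^{-3}e^{-Z})$ in (1.1) and $O(\varepsilon^{N-3})$ in (1.2). This proves (i) and (ii). The first two bounds in (iii) follow from Lemma 3.1(ii), and the third then follows from (1.2).

It remains to prove (iv). For $0\le z\le Z$, (3.1) gives $\partial_r(U-U^+)=O(1-\sigma)+\tilde O(\varepsilon)$, so $U-U^+=O(\varepsilon)$. For $z\le0$ let $W=U-U_0^-$, which is $\tilde O(\varepsilon)$. By (3.4) and $V\partial_rU_0^-=DU_0^-$,

$$|\partial_r(kVW+\sigma Y)|\le C\sigma+\varepsilon\ell^C.$$

Hence $kVW+\sigma Y$ varies by $O(\varepsilon)$. By (3.2), $\sigma Y$ is $O(\varepsilon)$ for $z\le-\ell$ and $O(\varepsilon\ell)$ for $-\ell\le z\le0$. Since $W=O(\varepsilon\ell)$ at $z=0$, the same holds for $-Z\le z\le0$, and therefore also for $U^--U_0^-$. Together with (3.8) this gives (iv). ∎

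## 4. Analysis of the Diffuse Interface Approximation

We first prove a linear stability estimate that is uniform in $\varepsilon$. We then treat the nonlinear terms and deduce the rates.

Let $K\ge20$, and let $\chi(z)$ be a cut-off function that equals $1$ for $|z|\le K\ell$ and is supported in

$$\Lambda=\{|z|\le K\ell+1\}.$$

Put $E=e^{-3|z|/4}$ on $\Lambda$ and $E=0$ elsewhere. On the support of $\chi'$ we have $\sigma'\le\varepsilon^5E$. All terms with derivatives of $\chi$ in Section 4.1 are absorbed into remainders by this inequality. We write $m_a=m(\omega_a)$ and $c_a=c(U_a)$.

### 4.1. Linear Stability

Define

$$Lw=\alpha\partial_tw-\Delta w+\big(\varepsilon^{-2}f'(\omega_a)-\varepsilon^{-1}g'(\omega_a)(U_a+\theta)\big)w,$$

$$\mathcal Jw=w\nabla U_a+\varepsilon c_a\partial_tw\,\nu_a+\varepsilon c_a\frac{\partial_t\psi}{|\nabla\psi|}(I-\nu_a\otimes\nu_a)\nabla w.$$

Norms without a time argument are taken in $L^2$ with respect to time, and $\|\cdot\|$ is the $L^2$ norm.

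**Proposition 4.1 (Linear stability).** *Let $0\le q\le2$, with $q=\omega_a(1+O(\varepsilon))$ in $\Lambda$ and in the liquid. Let $w\in W_2^{2,1}$ be supported in $\Lambda$, and let $u\in L^2H^1\cap C^0L^2$. Suppose that both vanish at $t=0$ and satisfy, on some interval $[0,t_*]\subset[0,T]$,*

$$\begin{aligned}Lw&=\varepsilon^{-1}\chi g(\omega_a)u+f_1,\\ \partial_t(m_au+c_aw)-\operatorname{div}(q\nabla u+\mathcal Jw)&=f_2+\operatorname{div}(\sqrt q\,F),\end{aligned}\tag{4.1}$$

*where $|F|\le C|u|+F_0$. Then, with a constant independent of $\varepsilon$ and $t_*$,*

$$\|u\|+\sqrt\varepsilon\,\|w\|\le C\mathcal E,\qquad\mathcal E=\|e^{\bar z/2}f_1\|+\|f_2\|+\|F_0\|.$$

*Proof.* We work on $(0,t)$ for arbitrary $t\le t_*$. We use the following multiplicative form of the diffuse trace lemma (cf. [4, Lemma A.3]):

$$|v|_{\rm tr}^2:=\iint_\Lambda\varepsilon^{-1}\sigma'v^2\le C\|v\|\big(\|v\|+\|\sqrt q\,\nabla v\|\big).\tag{4.2}$$

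To prove it, write $\varepsilon^{-1}\sigma'=\partial_r\sigma$, insert a cut-off at a fixed distance in the liquid, and integrate by parts along normals. The boundary term at $z=-K\ell-1$ has the favourable sign.

*Step 1: The displacement of the front.* Let $\Phi=\chi\partial_r\omega_a$. By Lemma 3.1,

$$\Phi=\varepsilon^{-1}\chi\sigma'(1+\tilde O(\varepsilon)),\qquad|D\Phi|+|\nabla_\top\Phi|+|\varepsilon\partial_r\Phi-(1-2\sigma)\Phi|\le\ell^CE.\tag{4.3}$$

Differentiate the equation for $\omega_a$ in $r$, using Lemma 3.1(i) and (3.1). This gives

$$L\Phi=\varepsilon^{-1}\chi\sigma'b_0+O(\ell^CE),\qquad b_0=\partial_r\Delta r+5\sigma'(\partial_r\theta-c_*V\sigma).$$

Define $\Pi w=\int w\sigma'\,dz\big/\int\Phi\sigma'\,dz$. Then $\|\Pi w\|\le C\sqrt\varepsilon\|w\|$. Split

$$w=\xi\Phi+w^\perp,\qquad\xi(y,t)=\Pi w,$$

and put

$$|\xi|_1=|\xi|+|\nabla_\Gamma\xi|,\qquad X=\alpha\|\dot\xi\|+\|\xi\|_{H^2}+|u|_{\rm tr}.$$

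We have

$$L(\xi\Phi)=\Phi(\alpha\dot\xi-\Delta_\Gamma\xi)+\varepsilon^{-1}\chi\sigma'b_0\xi+O(\ell^CE)\big(|\xi|_1+|\nabla_\Gamma^2\xi|\big).\tag{4.4}$$

Together with (4.1), this gives $\|e^{|z|/2}Lw^\perp\|\le C(\varepsilon^{-1/2}X+\mathcal E)$.

The operator $-\partial_z^2+f'(\sigma)$ on $\mathbb R$ has the positive null function $\sigma'$ and essential spectrum $[1,\infty)$. It is therefore coercive on the orthogonal complement of $\sigma'$. Testing with $w^\perp$ gives $\|w^\perp\|\le C\varepsilon^2\|Lw^\perp\|$. The potential in $L$ equals $\varepsilon^{-2}(1+O(\sigma'))$, so Lemma A.2 with $\gamma=1/2$ yields

$$\sum_{i=0}^2\varepsilon^i\|e^{|z|/2}\nabla^iw^\perp\|\le C(\varepsilon^{3/2}X+\varepsilon^2\mathcal E).\tag{4.5}$$

*Step 2: A new unknown for the concentration.* Define $v$ by $u=v-\eta+\xi j$, where

$$m_a\eta=c_aw^\perp-\varepsilon\operatorname{div}(c_aw^\perp\nu_a),\qquad j=c_*V\chi S,\qquad S=\frac{\sigma'}{\sigma+\varepsilon}.$$

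The term $\xi j$ plays the role of Alinhac's good unknown [2]. The factor $S$ switches it off in the freezing layer.

The term $\eta$ removes $\partial_tw^\perp$ from the second equation of (4.1), because

$$\partial_t(c_aw^\perp-m_a\eta)-\operatorname{div}(\varepsilon c_a\partial_tw^\perp\nu_a)=\operatorname{div}\big(\varepsilon w^\perp\partial_t(c_a\nu_a)\big).$$

The quantity $\|\eta\|+\varepsilon\|\nabla\eta\|$ obeys the bound (4.5). Hence all fluxes containing $\eta$ or $w^\perp$ have, after division by $\sqrt q$, norm at most $C(\sqrt\varepsilon X+\mathcal E)$.

For the terms containing $\xi$ we use the identity $\partial_t\varphi=D\varphi-\operatorname{div}(V\varphi n)+V\varphi\Delta r$. By (3.1), (4.3) and $\nu_a-n=\tilde O(\varepsilon^2)$,

$$\begin{aligned}\partial_t(c_a\xi\Phi)-\operatorname{div}\mathcal J(\xi\Phi)={}&c_*\chi\varepsilon^{-1}\sigma'\dot\xi-\operatorname{div}\big(c_*\chi\sigma'\dot\xi\,n+\xi\Phi(c_*V\sigma+Y)n\big)\\&+f'_2+\operatorname{div}F',\end{aligned}$$

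with

$$|f_2'|\le C\varepsilon^{-1}E|\xi|_1+\ell^CE|\dot\xi|,\qquad|F'|\le\ell^CE(|\xi|_1+\varepsilon|\dot\xi|).$$

The coefficient $c_*V\sigma+Y$ is the sum of $c_*V$ from the time derivative, $Y-c_*V\sigma$ from $w\nabla U_a$, and $-c_*V(1-2\sigma)$ from the current. The tangential divergence $\operatorname{div}(\xi\Phi\nabla_\top U_a)$ is included in $f_2'$.

Since

$$\partial_rS=-\frac{\sigma'}\varepsilon+\frac{(1+\varepsilon)\sigma'}{(\sigma+\varepsilon)^2},$$

the singular part of this flux is cancelled by $q\nabla(\xi j)$:

$$c_*V\sigma\Phi+q\,\partial_rj=O(\ell^CE+\chi S).$$

The term $\partial_t(m_a\xi j)$ contributes a source $O(\chi S)(|\dot\xi|+|\xi|_1)$ and a flux $O(\chi S)|\xi|$. The remaining fluxes are controlled by the following bounds, the last of which uses (3.2):

$$\int\frac{E^2}\sigma\,dr\le C\varepsilon,\qquad\int\frac{S^2}\sigma\,dr\le\int_0^1\frac{\varepsilon\,ds}{(s+\varepsilon)^2}\le1,$$

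$$\int\frac{\Phi^2Y^2}\sigma\,dr\le\frac C\varepsilon\int_0^1\min\{1,(\varepsilon/s)^{3/2}\}\,ds\le C.$$

We arrive at

$$\partial_t(m_av)-\operatorname{div}(q\nabla v)+c_*\chi\varepsilon^{-1}\sigma'\dot\xi-\operatorname{div}(c_*\chi\sigma'\dot\xi\,n)=f_3+\operatorname{div}(\sqrt q\,F_3),\tag{4.6}$$

where

$$|f_3|\le C\varepsilon^{-1}E|\xi|_1+C(\chi S+\ell^CE)|\dot\xi|+|f_2|,$$

$$\|F_3\|\le C\big(\|v\|+\|\xi\|_{H^1}+\varepsilon\ell^C\|\dot\xi\|+\sqrt\varepsilon X+\mathcal E\big).$$

Moreover $\int\varepsilon S^2/\sigma'\,dr\le\varepsilon$ and $\int\varepsilon E^2/\sigma'\,dr\le C\varepsilon^2$. The Cauchy–Schwarz inequality thus gives

$$\iint|f_3v|\le C\big(\|\xi\|_{H^1}+\sqrt\varepsilon\|\dot\xi\|\big)|v|_{\rm tr}+\mathcal E\|v\|.\tag{4.7}$$

*Step 3: The equation for $\xi$.* In the coordinates $(z,y,t)$,

$$Lw^\perp=\alpha\dot w^\perp-\Delta_\Gamma w^\perp+\varepsilon^{-2}\big(-\partial_z^2+f'(\sigma)\big)w^\perp+O(\ell^C)\sum_{i=0}^2\varepsilon^{i-1}|\nabla^iw^\perp|.$$

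The first three terms are annihilated by $\Pi$. Let $G=10\sigma^3-15\sigma^4+6\sigma^5$, so that $G_z=30\sigma'^3$. Apply $\Pi$ to the first equation of (4.1), and use (4.4) and (4.5). We obtain

$$\alpha\dot\xi-\Delta_\Gamma\xi+\tilde b\xi-\int\chi\,\partial_rG\,v\,dr=f_0,\qquad\|f_0\|\le\varepsilon\ell^CX+C\sqrt\varepsilon\,\mathcal E.\tag{4.8}$$

Here $\tilde b=\Pi(\varepsilon^{-1}\chi\sigma'b_0)-\int\chi\,\partial_rG\,j\,dr$ is bounded together with its time derivative. Put

$$\mathcal N(t)=\sup_{s\le t}\big(\|v(s)\|^2+\|\xi(s)\|_{H^1}^2\big)+\|\sqrt q\,\nabla v\|^2+\alpha\|\dot\xi\|^2.$$

We have $|u|_{\rm tr}\le|v|_{\rm tr}+\varepsilon^{-1/2}\|\eta\|+C\|\xi\|$. Elliptic regularity in (4.8), together with (4.2), therefore gives

$$X^2\le C(\mathcal N+\mathcal E^2).\tag{4.9}$$

*Step 4: The energy estimate.* Test (4.6) with $v/c_*$, test (4.8) with $\dot\xi$, and add. The coupling terms do not cancel, because the model is not variational. We integrate by parts along normals and replace the volume element by $dr\,dy$. Up to an error bounded by $\varepsilon\ell^C\|\dot\xi\|(|v|_{\rm tr}+\|\sqrt q\,\nabla v\|)$, the coupling terms then equal

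$$\int_0^t\!\!\int_\Gamma\dot\xi\int\chi\,(G-\sigma^2)\,\partial_rv\,dr.$$

An explicit calculation gives

$$\int_{\mathbb R}\frac{(G-\sigma^2)^2}\sigma\,dr=\varepsilon\int_0^1s^2(1-s)(1-9s+6s^2)^2\,ds=\frac{149}{420}\,\varepsilon.$$

By (A3), $\varepsilon c_*\le(10+o(1))\alpha$ on $\Lambda$. The coupling is therefore at most

$$\Big(\sqrt{149/42}+o(1)\Big)\ \sqrt\alpha\,\|\dot\xi\|\ \big\|\sqrt{q/c_*}\,\nabla v\big\|.$$

Since $149/42<4$, a fixed positive fraction of the dissipation $\alpha\|\dot\xi\|^2+\|\sqrt{q/c_*}\,\nabla v\|^2$ remains.

The term with $\partial_t(m_a/c_*)$ and the other terms with derivatives of $c_*$ are controlled by (4.2). The term $\tilde b\xi\dot\xi$ is integrated by parts in time. For $f_0,f_3,F_3$ we use (4.7)–(4.9), (4.2) and $\varepsilon\le C\alpha$. Young's inequality then gives (A.1) with $H(t)=\|\xi(t)\|^2$.

*Step 5: Control of $\xi$ by conservation.* Test (4.6) with the extension of $\xi(t)$ described before (2.1). This function is constant along normals in $\Lambda$, so the fourth term of (4.6) drops out. In the third term, the coefficient of $\dot\xi$ after integration along normals is $c_*+\tilde O(\varepsilon)$, and we integrate by parts in time.

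The bounds on $f_3$ and $F_3$, together with $\int S\,dr\le C\varepsilon\ell$, give (2.1) for $(\xi,v)$. Lemma A.1 now yields $\mathcal N\le C\mathcal E^2$. The assertion follows from (4.5) and (4.9). ∎

### 4.2. Convergence

**Theorem 4.2 (Convergence).** *Assume (A1)–(A3). For every $M$ there is $K$ such that the following holds for small $\varepsilon$. The system (1.1)–(1.2) with initial data $(\omega_a,U_a)|_{t=0}$ has a weak solution on $[0,T]$, and every such solution satisfies*

$$|\omega-\omega_a|+|\nabla(\omega-\omega_a)|+|U-U_a|\le\varepsilon^M\qquad\text{on }\Omega\times[0,T].$$

*Proof.* We denote by $N_0$ exponents that depend only on $d$; they may change from line to line. Constants depending on $K$ are absorbed into an extra power of $\varepsilon$. We may assume that $M$ is large and $K\ge M$.

Consider a weak solution of the system, or of the system truncated at level $\sup|U_0|+1$. Let $w=\omega-\omega_a$ and $u=U-U_a$. Let $[0,t_*]$ be the maximal interval on which

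$$|w|+|u|\le\varepsilon^M.\tag{4.10}$$

The truncation is inactive on this interval. Put $\delta=\|w\|+\|u\|+\varepsilon^K$, with norms taken over $\Omega\times(0,t_*)$.

*Step 1: Weighted bounds.* Let $\gamma=1-1/K$, and let $\rho\asymp e^{\gamma\bar z}$ be the weight of Lemma A.2. We have

$$\varepsilon^2(\alpha\partial_tw-\Delta w)+w=O\big(\omega_a(1-\omega_a)+|w|\big)(|w|+|u|)-\varepsilon^2\mathrm{res}_1.$$

Apply Lemma A.2 with exponents $2$ and $p=d+6$, and absorb the quadratic term by (4.10). The parabolic Sobolev embedding then gives

$$\begin{aligned}\big\|\rho(|w|+|\nabla w|+|\partial_tw|)\big\|&\le\varepsilon^{-N_0}\delta,\\ \rho(|w|+|\nabla w|)&\le\varepsilon^{-N_0}\min\{\varepsilon^M,\delta^{2/p}\}.\end{aligned}\tag{4.11}$$

The constants do not depend on $t_*$, since $w(0)=0$.

On $\Lambda$ we have $\rho^{-1}\le C\sigma'/\varepsilon$, so $|w|+|\nabla w|\le\varepsilon^{M-N_0}\sigma'$ there. Where $\chi\ne1$ we have $\rho^{-1}\le C\varepsilon^{K-1}$. Moreover, Lemma A.3 gives

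$$\|\nabla\log\omega\|_{L^\infty}+\|\partial_t\log\omega\|_{L^p}\le\varepsilon^{-N_0}.\tag{4.12}$$

*Step 2: The error equations.* Put

$$\hat w=\chi w,\qquad\hat u=\frac{m(\omega)}{m_a}u,\qquad q=\frac{m_a}{m(\omega)}\,\omega.$$

By Step 1, $q$ is admissible in Proposition 4.1. We claim that $(\hat w,\hat u)$ solves (4.1) with

$$\mathcal E\le\varepsilon^{M-N_0}\delta+\varepsilon^{K/2-N_0}.\tag{4.13}$$

For the first equation,

$$f_1=[L,\chi]w-\chi\,\mathrm{res}_1+O(\varepsilon^{-2})\chi|w|(|w|+|u|),$$

and (4.11) gives the required bound.

In the second equation, the conserved quantities differ by exactly $m_a\hat u+c_aw$. We put $\partial_t(c_a(1-\chi)w)$ into $f_2$. Further, $\omega\nabla u=q\nabla\hat u+O(q|\hat u|)$. It remains to treat $\mathcal K=J-J_a-\omega\nabla u$.

- On $\Lambda$ we have $|\nabla w|\le\varepsilon^{M-N_0}|\nabla\omega_a|$. Taylor expansion of $\nu$ gives
$$|\chi\mathcal K-\mathcal J\hat w|\le C\sigma'|\hat u|+\varepsilon^{M-N_0}(|\partial_tw|+|\nabla w|)+C|\chi'||w|.$$
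Since $\sqrt q\ge e^{-|z|/2}/C$ there, this flux has the form $\sqrt q\,F$ with the required bound.
- On the liquid side, $q\ge1/2$ where $\chi\neq1$, and $\|(1-\chi)\mathcal K\|\le\varepsilon^{K-N_0}$ by (4.11).
- On the solid side, $\omega\le\varepsilon^{K-N_0}$ where $\chi\ne1$, and
$$\mathcal K=\omega\big(\nabla U_a+\varepsilon c(U)\,\partial_t\log\omega\ \nu\big)-J_a.$$
By (4.12), the first term is $\sqrt q$ times a field of norm at most $\varepsilon^{K/2-N_0}$. By Proposition 3.3(iii), $\operatorname{div}((1-\chi)J_a)=O(\varepsilon^{K-N_0})$ on this side, and we put this term into $f_2$.

This proves (4.13). Proposition 4.1 gives $\delta\le\varepsilon^{M-N_0}\delta+\varepsilon^{K/2-N_0}$. For large $M$ it follows that $\delta\le\varepsilon^{K/2-N_0}$.

*Step 3: Uniform bounds.* The function $u$ satisfies

$$m(\omega)\partial_tu-\operatorname{div}(\omega\nabla u)=-c(U)\partial_t\omega-m(\omega)\partial_tU_a+\operatorname{div}\big(\omega\nabla U_a+\varepsilon c(U)\partial_t\omega\,\nu\big).$$

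By Step 1, $\omega_a\le2\omega+C\varepsilon^K$. Proposition 3.3(iii) and (4.12) thus allow us to apply Lemma A.4 with $B=\varepsilon^{-N_0}$ and $\|b_2\|_{L^\infty}\le\varepsilon^{K-N_0}$. Together with (4.11), this gives

$$|w|+|\nabla w|+|u|\le\varepsilon^{\vartheta K-N_0}\qquad\text{on }[0,t_*],$$

where $\vartheta>0$ depends only on $d$.

Choose $K$ with $\vartheta K-N_0\ge M+1$. Then (4.10) is strict, and continuity forces $t_*=T$. In particular, the solution from Lemma 2.2 solves the original system. ∎

### 4.3. Convergence Rates

**Theorem 4.3 (Error expansion).** *Assume (A1)–(A3), and define $(h_i,u_i)$ by (3.7). For small $\varepsilon$ there are smooth initial data for which (1.1)–(1.2) has a weak solution on $[0,T]$, and for which every weak solution $(\omega^\varepsilon,U^\varepsilon)$ has the following properties.*

*(i) The set $\{\omega^\varepsilon=1/2\}$ is the normal graph over $\Gamma^0$ of a function $h^\varepsilon$, and uniformly on $\Gamma^0$*

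$$h^\varepsilon=\varepsilon|\log\varepsilon|\,h_1+\varepsilon h_2+O(\varepsilon^2|\log\varepsilon|^C).$$

*(ii) Uniformly in the liquid, at distance at least $2\varepsilon|\log\varepsilon|^2$ from $\Gamma^0(t)$,*

$$U^\varepsilon=U_0+\varepsilon|\log\varepsilon|\,u_1+\varepsilon u_2+O(\varepsilon^2|\log\varepsilon|^C).$$

*(iii) $|U^\varepsilon-U_0|\le C\varepsilon|\log\varepsilon|$ on all of $\Omega\times[0,T]$, including the solid.*

*Proof.* Apply Theorem 4.2 with $M\ge3$. We have $\{\omega_a=1/2\}=\Gamma^h$. For $|z|\le1$, the derivative of $\omega_a$ along the normals of $\Gamma^0$ is at least $1/(C\varepsilon)$. Elsewhere $\omega_a$ stays away from $1/2$. Hence $\{\omega^\varepsilon=1/2\}$ is a graph with $|h^\varepsilon-h|\le\varepsilon^3$. All assertions now follow from Proposition 3.3. ∎

By (3.7), the expansions (i) and (ii) solve (1.4) to first order. This is the precise meaning of that system.

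**Corollary 4.4 (Exact order).** *If $\dot U_0$ does not vanish identically on $\Gamma^0$, then for small $\varepsilon$*

$$C^{-1}\varepsilon|\log\varepsilon|\le\sup_{\Gamma^0}|h^\varepsilon|+\sup_{\rm liquid}|U^\varepsilon-U_0|\le C\varepsilon|\log\varepsilon|.$$

*If $\beta=0$ and $\theta$ is constant, the hypothesis holds unless $\Gamma^0(t)$ is flat for all $t$.*

*Proof.* Since $\mathcal L(h_1,u_1)=(0,k\dot U_0)\ne0$, either $h_1$ is nonzero or $u_1$ is nonzero at an interior point of the liquid. Theorem 4.3 gives both bounds.

If $\beta=0$ and $\theta$ is constant, then $\dot U_0=-\dot\kappa=\Delta_\Gamma V+|\nabla n|^2V$. Hence

$$\int_{\Gamma^0(t)}\dot U_0=\int_{\Gamma^0(t)}|\nabla n|^2V,$$

which is positive unless $\Gamma^0(t)$ is flat. ∎

**Remark 4.5.** The lower bound does not depend on the choice of $\mathcal S$. The iteration in Proposition 3.3 may be started from $\varepsilon\ell\pi'+\varepsilon\pi''$, where $\pi',\pi''$ are any smooth solutions of the homogeneous linearized problem. This changes the initial data and adds $\pi'$ to $(h_1,u_1)$, but it leaves the source $k\dot U_0$ unchanged.

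**Remark 4.6.** Second order can be recovered, up to logarithms, by extrapolation from three widths. For $Q^\varepsilon=h^\varepsilon$, or $Q^\varepsilon=U^\varepsilon-U_0$ at a point of the liquid, Theorem 4.3 gives

$$4Q^\varepsilon-4Q^{2\varepsilon}+Q^{4\varepsilon}=O(\varepsilon^2|\log\varepsilon|^C).$$

## 5. Discussion and Conclusions

We have justified the antitrapping model without regularizing its diffusivity or its current, including the case of vanishing kinetic undercooling. The effective conditions (1.4) contain no surface diffusion or stretching term, and they reproduce the kinetic constant of [13, 14]. They do contain a logarithmic surface capacity, which determines the order of convergence.

This term is proportional to $k\dot U$. It vanishes for steady planar fronts and is small when the interface concentration varies slowly. Our result, which concerns $\varepsilon\to0$ with fixed physical data, is therefore compatible with the good numerical convergence reported in [8, 13].

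The analysis is limited to isotropic coefficients, well-prepared data and smooth advancing fronts, and it does not assert uniqueness of weak solutions. The condition $V>0$ is essential to the construction, since a receding front releases previously frozen solute. General initial data, anisotropy and remelting remain open.

## Appendix A. Basic Estimates

We prove the four auxiliary estimates used above. Recall that $\varepsilon/C\le\alpha\le C$.

**Lemma A.1.** *Let $\mathcal N\ge0$ be bounded and nondecreasing, and let $\mathcal D\ge0$ satisfy $\int_0^t\mathcal D\le C(\mathcal N(t)+\mathcal E^2)$. Suppose that*

$$\mathcal N(t)\le C\sup_{s\le t}H(s)+C\int_0^t\mathcal N+C\mathcal E^2,\tag{A.1}$$

*and that $H(t)\le\delta\mathcal N(t)+C_\delta\,\mathcal N(t)^{1/2}\int_0^t\mathcal D^{1/2}$ for some $\delta\le1/(4C)$. Then $\mathcal N\le C'\mathcal E^2$, with $C'$ depending only on $C$, $C_\delta$ and $T$.*

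*Proof.* Let $I(t)=\int_0^t\mathcal D^{1/2}$. The hypotheses give $\mathcal N\le C'(I^2+\int_0^t\mathcal N+\mathcal E^2)$. For every $\eta>0$,

$$I(t)^2=2\int_0^tI\,\mathcal D^{1/2}\le\eta\int_0^t\mathcal D+\frac T\eta\int_0^t\!\!\int_0^s\mathcal D.$$

Choose $\eta$ small and apply Gronwall's lemma. ∎

For $0<\gamma<1$, let $\mu$ be a mollification in $z$ of $\min\{|z|,Z\}$ at a large fixed scale. Then $|\mu'|\le1$, and we can make $|\mu''|$ small compared with $1-\gamma^2$. Put $\rho=e^{\gamma\mu}$, extended as a constant away from $\Gamma$.

**Lemma A.2 (Weighted regularity).** *If $2\le p<\infty$ and $w(0)=0$, then*

$$\sum_{i=0}^2\varepsilon^i\|\rho\nabla^iw\|_{L^p}+\alpha\varepsilon^2\|\rho\,\partial_tw\|_{L^p}\le C\big\|\rho\big(\varepsilon^2(\alpha\partial_tw-\Delta w)+w\big)\big\|_{L^p}.$$

*Proof.* With $W=\rho w$, the function on the right equals

$$\varepsilon^2(\alpha\partial_tW-\Delta W+2\gamma\nabla\mu\cdot\nabla W)+\big(1-\gamma^2\mu'^2+\gamma\mu''+O(\varepsilon)\big)W.$$

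Test with $|W|^{p-2}W$. After integration by parts, the drift contributes $O(|\mu''|+\varepsilon)|W|^p$. This bounds $\|W\|_{L^p}$. The remaining terms follow from maximal $L^p$ regularity for $\alpha\partial_t-\Delta$, which is uniform in $\alpha$ by rescaling time, and from interpolation for $\nabla W$. ∎

**Lemma A.3 (Logarithmic derivatives).** *Let $0<\omega\le1$ solve $\alpha\partial_t\omega-\Delta\omega=b\omega$, with $|b|\le C\varepsilon^{-2}$ and $\|\log\omega(0)\|_{C^2}\le\varepsilon^{-3}$. Then $|\nabla\log\omega|\le C\varepsilon^{-3}$, and $\|\partial_t\log\omega\|_{L^p}\le C_p\varepsilon^{-7}$ for $1<p<\infty$.*

*Proof.* By comparison, $\omega\ge\exp(-C\varepsilon^{-3})$. Rescale time so that $\alpha=1$, and let $K_s$ be the heat kernel. Comparison also gives $K_s*\omega(t-s)\le C\omega(t)$ for $s\le\varepsilon^2$. Splitting the convolution at $|x|=\varepsilon^{-2}\sqrt s$, we find

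$$|\nabla K_s|*\omega(t-s)\le Cs^{-1/2}\big(\varepsilon^{-2}\omega(t)+e^{-\varepsilon^{-4}/8}\big)\le Cs^{-1/2}\varepsilon^{-2}\omega(t).$$

Duhamel's formula on $[t-\varepsilon^2,t]$ now gives the gradient bound. For $t<\varepsilon^2$ we start at time zero and use $|\nabla\omega(0)|\le\varepsilon^{-3}\omega(0)$.

The second bound follows from maximal regularity for $(\alpha\partial_t-\Delta)\log\omega=|\nabla\log\omega|^2+b$. ∎

**Lemma A.4 (Degenerate maximum estimate).** *Let $p=d+6$, $0<\omega\le1$, $|u|\le1$ and $u(0)=0$. Suppose that*

$$m(\omega)\partial_tu-\operatorname{div}(\omega\nabla u)=\omega b_0+\operatorname{div}(\omega b_1)+b_2.$$

*Let $B\ge1$ bound $\|\nabla\log\omega\|_{L^\infty}$ and the $L^p$ norms of $b_0$, $b_1$ and $\partial_t\log\omega$. Then*

$$\|u\|_{L^\infty}\le C\big(\|b_2\|_{L^\infty}+B\|u\|_{L^2}^\vartheta\big),$$

*where $\vartheta>0$ depends only on $d$.*

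*Proof.* For $l>0$ let $v=(u-l-t\|b_2\|_{L^\infty}/k)_+$ and $M(l)=\iint_{\{v>0\}}\omega$. Test with $v$, and use $v\le1$ and Hölder's inequality. This gives

$$\sup_t\int v^2+\int\|\sqrt\omega\,v\|_{H^1}^2\,dt\le CB^2M(l)^{1-2/p}.$$

Let $d'=\max\{d,3\}$. By the Hölder and Sobolev inequalities, for $l'>l$,

$$(l'-l)^{2+4/d'}M(l')\le\iint\omega v^{2+4/d'}\le C\big(B^2M(l)^{1-2/p}\big)^{1+2/d'}.$$

The exponent of $M(l)$ exceeds one, because $p>d'+2$. Stampacchia's iteration [18] therefore shows that $M$ vanishes at $l+CB\,M(l)^{\vartheta'}$ for some $\vartheta'=\vartheta'(d)>0$.

Take $l=\|u\|_{L^2}^{1/2}$, so that $M(l)\le\|u\|_{L^2}$. Since $\omega>0$, this bounds $u$ from above. The same argument applies to $-u$. ∎
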